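\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\title{Lagarias' theorem in arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias showed that a relatively dense subset of $\mathbb{R}^n$ with uniformly discrete difference set is a Meyer set. Machado extended this to amenable groups and, under additional hypotheses, to higher-rank simple groups.

We prove the theorem in every second countable locally compact group: if $X$ has finite co-volume and $X^{-1}X$ is uniformly discrete, then $X$ is covered by finitely many right translates of an approximate lattice contained in $XX^{-1}$. We also treat invariant measures on the hull and return times of cross-sections in all unimodular groups. All bounds are polynomial. Bounded harmonic functions take the place of F\o lner sets and of superrigidity. An example in $\SO(21,2)$ shows that right translates cannot be replaced by left translates, which settles a question of Machado.
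\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a second countable locally compact group with left Haar measure $\mu$. Following \cite{BH,Hr}, an \emph{approximate lattice} of $G$ is a subset $\Lambda$ with three properties:
\begin{itemize}
\item (uniformly discrete) the identity $e$ is isolated in $\Lambda^{-1}\Lambda$;
\item (finite co-volume) $\Lambda\cF=G$ for a Borel set $\cF$ with $\mu(\cF)<\infty$;
\item ($l$-approximate subgroup) $e\in\Lambda=\Lambda^{-1}$, and $\Lambda^2$ is covered by $l$ left translates of $\Lambda$, for some finite $l$.
\end{itemize}

In abelian groups these sets go back to Meyer \cite{Me}. Their non-commutative theory was started by Bj\"orklund and Hartnick \cite{BH}, and structure theorems are now available for semi-simple and for linear groups \cite{Hr,Ma2}. Those theorems take the approximate subgroup property as an input. Lagarias \cite{La} found that in $\mathbb{R}^n$ it comes for free: if $X$ is relatively dense and $X-X$ is uniformly discrete, then $X-X\subset X+F$ with $F$ finite. Konieczny \cite{Ko} gave a quantitative proof based on additive combinatorics.

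The closest earlier work is Machado's \cite{Ma1}. It proves a Lagarias-type theorem for unimodular amenable groups, with polynomial bounds. It also proves one, without bounds, for higher-rank simple algebraic groups in characteristic $0$, assuming that $X^{-1}X$ and $XX^{-1}$ are both uniformly discrete and that the hull of $X$ has an invariant measure. We know of no later extension. Our aim is to remove these restrictions on the group.

Fix a relatively compact open neighbourhood $V$ of $e$ and put
$$\|Z\|:=\sup_{g\in G}|Z\cap gV|\qquad(Z\subset G).$$
Uniformly discrete sets have $\|Z\|<\infty$. In particular, the condition $(X^{-1}X)^2\cap V^{-1}V=\{e\}$ of \cite{Ma1} gives $\|X^{-1}X\|\le1$.

\begin{theorem}\label{thm:main}
Let $G$ be a second countable locally compact group. Let $X\subset G$ satisfy $X\cF=G$ for a Borel set $\cF$ with $\mu(\cF)<\infty$. The following are equivalent:
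\begin{enumerate}
\item $k:=\|X^{-1}X\|$ is finite;
\item $X\subset\Lambda F$ for an approximate lattice $\Lambda$ and a finite set $F$.
\end{enumerate}
When they hold, $G$ is unimodular, and one can take $\Lambda\subset XX^{-1}$ a $32K^{18}$-approximate subgroup and $|F|<2K$. Here
$$K=2k\,\mu(V\cF_0)/\mu(V),$$
where $\cF_0\subset\cF$ is any relatively compact Borel set with $\mu(\cF\setminus\cF_0)\le\mu(V)/2k$.
\end{theorem}

No invariant measure is assumed. This matters, because there are approximate lattices whose hulls carry no proper invariant measure \cite{Ma3}. When such a measure is available, the bounds depend only on its intensity.

Let $\mathcal{C}(G)$ be the Chabauty space of closed subsets of $G$, and let $\Omega_X:=\overline{G\cdot X}\subset\mathcal{C}(G)$ be the \emph{invariant hull} of $X$. An invariant probability measure $\nu$ on $\mathcal{C}(G)$ is \emph{proper} if $\nu(\{\emptyset\})=0$. Its \emph{intensity} $\alpha$ is defined by $\int|Y\cap W|\,d\nu(Y)=\alpha\mu(W)$ for Borel sets $W$.

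\begin{theorem}\label{thm:hull}
Let $G$ be unimodular. Let $\nu$ be a proper ergodic invariant probability measure on $\mathcal{C}(G)$ of intensity $\alpha$, with $\|Y^{-1}Y\|\le k$ almost surely. Put $K=k/(\alpha\mu(V))$. Then for $\nu$-almost every $Y$ we have $Y\subset\Lambda F$, where $\Lambda\subset YY^{-1}$ is an approximate lattice and a $32K^{18}$-approximate subgroup, and $|F|<2K$.
\end{theorem}

This applies to the proper ergodic measures on $\Omega_X$ when $\|X^{-1}X\|\le k$, since $Y^{-1}Y\subset X^{-1}X$ for $Y\in\Omega_X$. It therefore removes amenability from \cite[Thm.~1.2]{Ma1}, where the bound on $|F|$ is cubic. For amenable $G$ our exponent $18$ drops to $10$, against $12$ in \cite{Ma1}; see Remark \ref{rem:amenable}. We do not claim that these exponents are optimal.

The next result extends \cite[Thm.~1.3]{Ma1} from higher-rank simple groups to all unimodular groups. It also drops the hypothesis on $X^{-1}X$ and supplies bounds.

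\begin{theorem}\label{thm:other}
Let $G$ be unimodular and let $X\subset G$ satisfy $\|XX^{-1}\|\le k$. Suppose that $\Omega_X$ carries a proper invariant probability measure of intensity $\alpha$, and put $K=k/(\alpha\mu(V))$. Then $X\subset F\Lambda$, where $\Lambda\subset X^{-1}X$ is an approximate lattice and a $32K^{10}$-approximate subgroup, and $|F|<2K$.
\end{theorem}

\subsection{A dynamical reformulation and Machado's questions}

The following statement is proved in \cite{Ma1} for amenable groups and left open there for simple Lie groups.

\begin{corollary}
Let a unimodular $G$ act ergodically on a standard probability space, preserving the measure. Let $B$ be a Borel cross-section whose set of return times $\mathcal{R}(B)=\{g: gB\cap B\ne\emptyset\}$ is uniformly discrete. Then for almost every point $\omega$ the set $\{g:g\omega\in B\}$ is covered by finitely many left translates of an approximate lattice.
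\end{corollary}

Indeed, $Y_\omega=\{g:g^{-1}\omega\in B\}$ is a Borel equivariant function of $\omega$ \cite{BHK} with $Y_\omega^{-1}Y_\omega\subset\mathcal{R}(B)$, so Theorem \ref{thm:hull} applies.

Question 2 of \cite{Ma1} asks whether $|F|$ in \cite[Thm.~1.3]{Ma1} is controlled by the co-volume and by the discreteness of $X^{-1}X$. Theorem \ref{thm:other} gives a linear bound with the discreteness of $XX^{-1}$ in that role. We do not decide whether $X^{-1}X$ alone suffices.

Question 1 of \cite{Ma1} concerns a set $X$ of finite co-volume in a higher-rank simple group, with $X^{-1}X$ uniformly discrete. It asks whether $X\subset F\Lambda$ for a finite $F$ and an approximate lattice $\Lambda\subset\langle X\rangle$. By Theorem \ref{thm:main} the answer is yes once $F$ is put on the right. As asked, the answer is no. This is the first of three examples which account for the form of Theorem \ref{thm:main}.

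\begin{theorem}\label{thm:examples}
There are unimodular groups $G$ and subsets $X$, with $X^{-1}X$ uniformly discrete, of each of the following kinds.
\begin{enumerate}
\item $G=\SO(21,2)$ and $X$ has finite co-volume, but $X\not\subset F\Lambda$ for every approximate lattice $\Lambda$ and finite $F$.
\item $\cF X=G$ with $\cF$ compact, but $X\not\subset\Lambda F$ for every approximate lattice $\Lambda$ and finite $F$.
\item Given $M\ge1$: $\|X^{-1}X\|=1$ and $X\cF=G$ with $\cF$ compact and $\mu(\cF)\le6\mu(V)$, but if $X\subset\Lambda F$ with $\Lambda\subset XX^{-1}$ an $l$-approximate subgroup and $|F|\le l$, then $4l^4\ge M$.
\end{enumerate}
\end{theorem}

For amenable groups, \cite[Thm.~1.1]{Ma1} assumes $\cF X=G$ and has bounds in terms of $\mu(\cF)/\mu(V)$. Parts (2) and (3) show that neither feature survives in general.

\subsection{Proof strategy}

As in Tao's work on finite sets \cite{Tao} and in \cite{Ma1}, we consider the set $T$ of elements $t$ for which $X\cap tX$ is large, and we bound the powers of $T$. We measure size along a random walk. Densities of this kind were applied to product sets in non-amenable groups by Bj\"orklund and Fish \cite{BF,Bj}, and stationary measures on hulls were introduced in \cite{BH}.

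Such a density depends on the starting point of the walk, and is a bounded harmonic function of it (Section \ref{sec:walks}). The difficulty is that different sets $X\cap tX$ may be large from unrelated starting points, so Tao's count cannot be run. In Section \ref{sec:main} we move these sets inside $X^{-1}X$, to positions that are typical for the walk. There harmonic functions are almost constant, so all the sets are large from the same point and can be counted together.

Theorem \ref{thm:other} is proved in Section \ref{sec:hull}, by running Tao's count on independent random elements of the hull. The examples are in Section \ref{sec:examples}.

\section{Background material and general properties}

\subsection{Notations}

A set is \emph{locally finite} if it meets each compact set in finitely many points. Such a set is closed and countable. We have $\|gZ\|=\|Z\|$. Finiteness of $\|Z\|$ does not depend on $V$, implies local finiteness, and is preserved by right translation. Hence $\|\Lambda^n\|<\infty$ for every $n$ when $\Lambda$ is a uniformly discrete approximate subgroup.

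If $D=X^{-1}X$ and $x\in X$, then $X\subset xD$ and $X^{-1}\subset Dx^{-1}$. So $\|X\|\le\|D\|$, and $\|X^{-1}\|$ is finite if $\|D\|$ is.

We write $ds$ for $d\mu(s)$, and set $\check\phi(g)=\phi(g^{-1})$ and $u=\mathbf{1}_V/\mu(V)$.

\subsection{Elementary tools from additive combinatorics}

\begin{lemma}\label{lem:overlap}
Let $m$ be a finitely additive measure. Suppose that $Z_1,\dots,Z_n$ satisfy $m(Z_i)\ge\alpha>0$, $m(\bigcup Z_i)\le K\alpha$, and $m(Z_i\cap Z_j)\le\alpha/2K$ for $i\ne j$. Then $n<2K$.
\end{lemma}

\begin{proof}
Otherwise we may assume $n=\lceil2K\rceil$. Bonferroni's inequality then gives $K\alpha\ge n\alpha-\binom n2\alpha/2K>n\alpha/2\ge K\alpha$.
\end{proof}

The next construction is taken from \cite[App.~A]{Hr}.

\begin{lemma}\label{lem:domain}
If $e\in\Lambda=\Lambda^{-1}$ and $\Lambda$ is locally finite, there is a Borel set $\cE$ with $\Lambda\cE=G$ and $\cE\cE^{-1}\cap\Lambda=\{e\}$.
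\end{lemma}

\begin{proof}
Write $G=\bigcup_nUg_n$ with $U$ open and $UU^{-1}\cap\Lambda=\{e\}$. Put $\cE_n=Ug_n\setminus\Lambda\bigcup_{i<n}\cE_i$ and $\cE=\bigcup_n\cE_n$.
\end{proof}

\section{Counting points using random walks}\label{sec:walks}

In this section $G$ is unimodular. A \emph{step} is an everywhere positive probability density $p=\check p$ of the form $\rho*u$, with $\rho$ a probability density. Steps are continuous. If $p_0$ is a positive, continuous, bounded, symmetric probability density and $\theta=\rho'*u$ with $\rho'$ a probability density, then $\check\theta*p_0*\theta$ is a step.

Fix a step $p$ and a non-principal ultrafilter $\cU$ on $\mathbb{N}$. Put
$$p_N=\frac1N\sum_{n=1}^Np^{*n},\qquad p_N(Z)=\sum_{z\in Z}p_N(z).$$
Each $p_N$ is symmetric and has the form $\rho_N*u$. Therefore
\begin{equation}\label{eq:upper}
p_N(Z)=\frac1{\mu(V)}\int\rho_N(s)\,|Z\cap sV|\,ds\le\frac{\|Z\|}{\mu(V)}.
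\end{equation}
For $\|Z\|<\infty$ define
$$m(Z)=\lim_{N\to\cU}p_N(Z),\qquad h_Z(g)=m(g^{-1}Z).$$
The function $m$ is finitely additive, and $h_{aZ}(ag)=h_Z(g)$. Let $P\phi(g)=\int\phi(gs)p(s)\,ds$, and call $\phi$ \emph{harmonic} if $P\phi=\phi$.

\begin{lemma}\label{lem:harmonic}
The function $h_Z$ is continuous, harmonic and at most $\|Z\|/\mu(V)$. It is the locally uniform limit along $\cU$ of the functions $\phi_N(g)=p_N(g^{-1}Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:upper} we have $0\le\phi_N\le\|Z\|/\mu(V)$. Since $p*p_N-p_N=(p^{*(N+1)}-p)/N$, we also have $|P\phi_N-\phi_N|\le\|Z\|/(N\mu(V))$. The functions $P\phi_N(g)=\int\phi_N(s)p(g^{-1}s)\,ds$ are equicontinuous, because translation is continuous in $L^1$. All the assertions follow.
\end{proof}

A \emph{harmonic family} is a countable family $H=(H_r)$ of continuous harmonic functions with $|H(g)|^2:=\sum_rH_r(g)^2\le1$ for all $g$. For compact $L\subset G$ put
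$$\osc_LH(g)=\sup_{l\in L}|H(gl)-H(g)|.$$
This function is lower semi-continuous and at most $2$. The following is a form of the classical martingale estimate. Its uniformity in $H$ will be essential.

\begin{lemma}\label{lem:osc}
Let $L$ be compact and $\|Z\|<\infty$. As $N\to\infty$,
$$\int p_N(s)\osc_LH(s)\,ds\to0\qquad\text{and}\qquad\sum_{z\in Z}p_N(z)\osc_LH(z)\to0,$$
uniformly over all harmonic families $H$.
\end{lemma}

\begin{proof}
Put $\sigma(g)=\int|H(gs)-H(g)|^2p(s)\,ds$. Harmonicity gives $\sigma=P|H|^2-|H|^2$, so $\int p_N\sigma\le1/N$ by telescoping.

Let $\eta>0$. Since $p>0$, Dini's theorem provides $C=C(L,\eta)$ such that $\int(p(l^{-1}s)-Cp(s))_+\,ds\le\eta$ for all $l\in L$. From
$$H(gl)-H(g)=\int(H(gs)-H(g))\,p(l^{-1}s)\,ds$$
we get $\osc_LH\le C\sqrt\sigma+2\eta$. Hence $\int p_N\osc_LH\le CN^{-1/2}+2\eta$, which is the first claim.

Let $L'=\overline{V^{-1}V}(L\cup\{e\})$. If $z\in sV$ and $v\in V$, then $\osc_LH(z)\le2\osc_{L'}H(sv)$. Averaging over $v\in V$ and using $p_N=\rho_N*u$, we find
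$$\sum_{z\in Z}p_N(z)\osc_LH(z)\le\frac{2\|Z\|}{\mu(V)}\int p_N\osc_{L'}H.$$
So the second claim follows from the first.
\end{proof}

\section{Lagarias-type result in arbitrary groups}\label{sec:main}

\subsection{The small doubling criterion}

Theorems \ref{thm:main} and \ref{thm:hull} both come from the following statement.

\begin{proposition}\label{prop:criterion}
Let $G$ be unimodular and $X\subset G$. Suppose that $\|X^{-1}X\|\le k$ and that, for some step and some ultrafilter, $h_X(g)\ge\alpha>0$ for all $g\in G$. Put $K=k/(\alpha\mu(V))$. Then $X\subset\Lambda F$, where $\Lambda\subset XX^{-1}$ is an approximate lattice and a $32K^{18}$-approximate subgroup, and $|F|<2K$.
\end{proposition}

Throughout this subsection we write
$$D=X^{-1}X,\qquad\beta=k/\mu(V)=K\alpha,\qquad\epsilon=\alpha/2K,$$
$$T=\Big\{t\in G:\ \sup_{g\in G}h_{X\cap tX}(g)>\epsilon\Big\}.$$
Note that $K\ge1$, since $\alpha\le h_X\le\beta$. Clearly $e\in T\subset XX^{-1}$. Moreover $T=T^{-1}$, because $X\cap t^{-1}X$ is a left translate of $X\cap tX$. The heart of the paper is the next estimate.

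\begin{lemma}\label{lem:key}
For every $A\subset G$ we have $\|ATX\|\le2K^4\|AX\|$.
\end{lemma}

\begin{proof}
Assume $\|AX\|<\infty$. Let $c_1,\dots,c_n$ be distinct points of $ATX\cap g_0V$, and write $c_j=a_jt_jx_j$ with $a_j\in A$, $t_j\in T$, $x_j\in X$. Choose $\delta>0$ and $g_j\in G$ with $h_{X\cap t_jX}(g_j)\ge\epsilon+\delta$ for all $j$. Put $L=\{a_1g_1,\dots,a_ng_n\}$.

\smallskip\noindent\emph{Step 1: a harmonic family.}
For $r$ in the countable set $D^2$ let $\psi_r=h_{D\cap rD}$. Since $D$ is symmetric, $d\in rD$ is equivalent to $r\in dD$. For all $M$, $N$ and $g$, two applications of \eqref{eq:upper} give
$$\sum_rp_M(r)\,p_N\big(g^{-1}(D\cap rD)\big)=\sum_{d\in D}p_N(g^{-1}d)\,p_M(dD)\le\beta^2.$$
Restricting to finitely many $r$ and letting $N\to\cU$, we obtain
\begin{equation}\label{eq:energy}
\sum_rp_M(r)\,\psi_r(g)\le\beta^2\qquad(g\in G).
\end{equation}
As $\psi_r\le\beta$, the family $H_M=\big(\beta^{-3/2}p_M(r)^{1/2}\psi_r\big)_r$ is harmonic for every $M$.

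\smallskip\noindent\emph{Step 2: each $c_j$ produces many pairs.}
Give the pair $(z,r)\in AX\times D^2$ the weight $p_N(z)p_M(r)$, and let
$$\Pi_j=\{(a_jy,\ y^{-1}t_jy'):\ y,y'\in X\}.$$
The total weight of $\Pi_j$ is $\sum_{y\in X}p_N(a_jy)\,p_M(y^{-1}t_jX)$. Every left translate of $X$ has $m$-measure at least $\alpha$. So if we let $M\to\cU$ and then $N\to\cU$, the limit of this weight is at least $\alpha^2$.

A pair $(z,r)$ lies in at most $k$ of the sets $\Pi_j$. Indeed, if it lies in $\Pi_j$, then
$$c_j=zr\cdot y'^{-1}x_j\in zrD\cap g_0V.$$

\smallskip\noindent\emph{Step 3: most pairs are good.}
Call $(z,r)$ \emph{good} if $\psi_r(z^{-1})>\epsilon$. This notion does not depend on $j$. Let $(z,r)=(a_jy,y^{-1}t_jy')\in\Pi_j$. Then
$$y^{-1}(X\cap t_jX)=y^{-1}X\cap ry'^{-1}X\subset D\cap rD.$$
Therefore
$$\psi_r(z^{-1}a_jg_j)=\psi_r(y^{-1}g_j)\ge h_{X\cap t_jX}(g_j)\ge\epsilon+\delta.$$
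If the pair is not good, it follows that $\psi_r(z^{-1}a_jg_j)-\psi_r(z^{-1})\ge\delta$. So the pairs of $\Pi_j$ that are not good have total weight at most
$$\frac{\beta^3}{\delta^2}\sum_{z\in a_jX}p_N(z)\,\big(\osc_LH_M(z^{-1})\big)^2\le\frac{2\beta^3}{\delta^2}\sum_{w\in X^{-1}a_j^{-1}}p_N(w)\osc_LH_M(w).$$
Here we used the symmetry of $p_N$. Since $\|X^{-1}a_j^{-1}\|<\infty$, Lemma \ref{lem:osc} shows that this tends to $0$ as $N\to\infty$, uniformly in $M$.

\smallskip\noindent\emph{Step 4: counting.}
Let $\eta>0$. By Steps 2 and 3 we can choose $N$, and then $M$, so that for every $j$ the good pairs of $\Pi_j$ have weight at least $\alpha^2-\eta$. By \eqref{eq:energy}, the weight of all good pairs is at most $p_N(AX)\beta^2/\epsilon$. Hence
$$n(\alpha^2-\eta)\le k\cdot\frac{\|AX\|}{\mu(V)}\cdot\frac{\beta^2}{\epsilon}=\frac{\beta^3}{\epsilon}\|AX\|=2K^4\alpha^2\|AX\|.$$
Letting $\eta\to0$ finishes the proof.
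\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $F\subset X$ be maximal such that $ff'^{-1}\notin T$ for distinct $f,f'\in F$. Then $X\subset TF$. The sets $f^{-1}X$ lie in $D$ and have $m$-measure at least $\alpha$. For $f\ne f'$ we have
$$m(f^{-1}X\cap f'^{-1}X)=h_{X\cap ff'^{-1}X}(f)\le\epsilon.$$
So $|F|<2K$ by Lemma \ref{lem:overlap}.

Put $\Lambda=T^2\cap XX^{-1}$. It is symmetric and contains $T$, so $X\subset\Lambda F$. Two points $x,x'\in X\cap Tf$ satisfy $xx'^{-1}\in\Lambda$. Consequently:
\begin{equation}\label{eq:sparse}
\text{if $R\subset X$ and $xx'^{-1}\notin\Lambda$ for all distinct $x,x'\in R$, then $|R|\le|F|$.}
\end{equation}
By Lemma \ref{lem:key}, $\|T^4X\|\le16K^{16}k$. Thus $\Lambda^2\subset T^4$ is locally finite, and $\Lambda$ is uniformly discrete.

We now use Ruzsa's covering argument. Let $E\subset T^4$ be maximal such that $\lambda^{-1}\lambda'\notin\Lambda$ for distinct $\lambda,\lambda'\in E$. Then $\Lambda^2\subset T^4\subset E\Lambda$. If $\lambda x=\lambda'x'$, then $xx'^{-1}=\lambda^{-1}\lambda'$. So by \eqref{eq:sparse} no point lies in more than $|F|$ of the sets $\lambda X$, $\lambda\in E$. Therefore
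$$|E|\alpha\le|F|\,m(T^4X)\le2K\cdot16K^{16}\beta,$$
that is, $|E|\le32K^{18}$.

Finally, take $\cE$ as in Lemma \ref{lem:domain}. By \eqref{eq:sparse}, $|X\cap\cE g|\le|F|$ for all $g$. Integrating against $p_N(g)\,dg$ gives $\int_{\cE}p_N(s^{-1}X)\,ds\le|F|$. By Lemma \ref{lem:harmonic} we may pass to the limit on each compact subset of $\cE$. Hence $\alpha\mu(\cE)\le|F|$, and $\Lambda$ has finite co-volume.
\end{proof}

\subsection{Finite co-volume and densities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (2) holds, then $X^{-1}X\subset F^{-1}\Lambda^2F$, which gives (1).

Assume (1) and let $D=X^{-1}X$. Since $D$ is symmetric, $|D\cap V^{-1}g|\le k$ for all $g$. So for Borel sets $\cE\subset G$ and $U\subset V^{-1}$,
\begin{equation}\label{eq:cusp}
\mu(D\cE\cap Ug)\le\int_{\cE}|D\cap Ugs^{-1}|\,ds\le k\mu(\cE).
\end{equation}
Only left invariance of $\mu$ is used here. As $D\cF=G$, we get $\mu(V^{-1}g)\le k\mu(\cF)$ for all $g$. The modular function is therefore bounded, and $G$ is unimodular.

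Put $\alpha=1/(2\mu(V\cF_0))$. By Proposition \ref{prop:criterion}, it suffices to find a step for which $h_X\ge\alpha$ everywhere. Let $\rho'$ be the uniform density on $(V\cF_0)^{-1}$ and let $\theta=\rho'*u$. Then $\theta\ge2\alpha\mathbf{1}_{\cF_0^{-1}}$. We use the step $p=\check\theta*p_0*\theta$.

\smallskip\noindent\emph{The bound on $X$.}
We can write $p_N=q*\theta$, where the probability density $q=\check u*q'$ is an average of uniform densities on sets $V^{-1}g$. For $x\in X$,
$$p_N(x^{-1}X)=\int q(s)\sum_{z\in x^{-1}X}\theta(s^{-1}z)\,ds\ge2\alpha\int_{x^{-1}X\cF_0}q.$$
The complement of $x^{-1}X\cF_0$ lies in $D(\cF\setminus\cF_0)$, which has $q$-measure at most $1/2$ by \eqref{eq:cusp}. Hence $h_X(x)\ge\alpha$.

\smallskip\noindent\emph{The bound on $G$.}
Fix $g\in G$, $x\in X$ and $\eta>0$. When $s$ has law $p_N$, the law of $x^{-1}gs$ is $\phi*\pi_N$. Here $\phi$ is a left translate of $p$ independent of $N$, and $\pi_N$ is a probability measure.

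Choose a neighbourhood $U\subset V^{-1}$ of $e$ whose uniform density $u'$ satisfies $\int|u'*\phi-\phi|\le\eta$. Then choose a compact set $L$ with $k\mu(\cF\setminus L)\le\eta\mu(U)$. If $gs\notin XL$, then $x^{-1}gs\in D(\cF\setminus L)$. By \eqref{eq:cusp}, this has probability at most $2\eta$, for every $N$.

If instead $gs\in XL$, then $h_X(gs)\ge\alpha-\osc_{L^{-1}}h_X(gs)$. A multiple of $s\mapsto h_X(gs)$ is a harmonic family with one member. So Lemma \ref{lem:osc} gives, as $N\to\infty$,
$$h_X(g)=\int h_X(gs)p_N(s)\,ds\ge\alpha(1-2\eta)-o(1).$$
Thus $h_X(g)\ge\alpha$.
\end{proof}

\subsection{Invariant measures and ergodic theorems}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
We have $0<\alpha<\infty$, since $\nu$ is proper and $\|Y\|\le k$ almost surely. Fix any step $p$. The operator $Q\Phi(Y)=\int\Phi(s^{-1}Y)p(s)\,ds$ is a contraction of $L^2(\nu)$. Since $p>0$, its fixed vectors are $G$-invariant by strict convexity, hence constant.

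The function $\Phi(Y)=\sum_{y\in Y}p(y)$ is bounded and has mean $\alpha$, and $p_N(Y)=\frac1N\sum_{n<N}Q^n\Phi(Y)$. By the mean ergodic theorem, $p_N(Y)\to\alpha$ almost surely along a subsequence. Let $\cU$ be concentrated on this subsequence.

By Fubini's theorem, almost every $Y$ satisfies $h_Y(g)=\alpha$ for almost every $g$. By continuity this holds for every $g$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}\label{rem:amenable}
If $G$ is unimodular and amenable, replace $p_N$ by $\check u*\phi_N*u$, where the $\phi_N$ are the uniform densities on a symmetric two-sided F\o lner sequence \cite{OW}. Then $p_N(g^{-1}Z)-p_N(Z)\to0$ locally uniformly in $g$, so every $h_Z$ is constant.

If $\cF X=G$, then $\int_{\cF}p_N(sX)\,ds\ge1$, whence $m(X)\ge1/\mu(\cF)$. In the setting of Theorem \ref{thm:hull}, the mean ergodic theorem gives $m(Y)=\alpha$ almost surely, for a suitable $\cU$.

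Lemma \ref{lem:key} also simplifies. The sets $a_j(X\cap t_jX)\subset AX$ have $m$-measure greater than $\epsilon$. A point $z$ lies in at most $k$ of them, because it forces $c_j\in zD$. So $\|ATX\|\le2K^2\|AX\|$.

The rest of the proof of Proposition \ref{prop:criterion} is unchanged. It gives $|F|<2K$ and the constant $32K^{10}$, with $K=k\mu(\cF)/\mu(V)$ when $\cF X=G$. This sharpens the covering and approximation bounds of \cite[Thms.~1.1 and 1.2]{Ma1}.
\end{remark}

\section{The invariant hull and independent copies}\label{sec:hull}

We keep the hypotheses of Theorem \ref{thm:other}, and let $Y$ be a random element of $\Omega_X$ with the given invariant law. Put $\beta=k/\mu(V)=K\alpha$ and $\epsilon=\alpha/2K$. We have $\|X\|<\infty$, so all members of $\Omega_X$ are locally finite.

For a countable set $A$, let $\iota(A)\in[0,\infty]$ be the intensity of the invariant random set $YA$. By unimodularity $\iota(Ag)=\iota(A)$. The function $(Y,Y')\mapsto|YY'^{-1}\cap V|$ is lower semi-continuous. Together with Fatou's lemma, this gives
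\begin{equation}\label{eq:hullbounds}
\|Y'X^{-1}\|\le k\quad\text{and}\quad\iota(Y'^{-1})\le\beta\qquad\text{for all }Y'\in\Omega_X.
\end{equation}
Indeed, the first bound is clear on $G\cdot X$ and passes to the closure. It yields the second for $Y'=X$, hence on $G\cdot X$, and hence on $\Omega_X$.

Let $\eta(s)=\eta(s^{-1})$ be the intensity of $Y\cap Ys^{-1}$, and put
$$S=\{s\in X^{-1}X:\ \eta(s)>\epsilon\}.$$
This set is symmetric and contains $e$.

\begin{lemma}\label{lem:chain}
For all $n\ge1$ we have $\iota(S^n)\le\iota(S^nX^{-1})\le\beta(2K^2)^n$.
\end{lemma}

\begin{proof}
The first inequality follows from $\iota(S^nx^{-1})=\iota(S^n)$. For the second, let $Y_0,\dots,Y_n$ be independent copies of $Y$, and condition on $Y_0$. For each $z\in Y_0S^nX^{-1}\cap V$ fix a representation $z=y_0s_1\cdots s_nx^{-1}$, and put $s_0=e$.

Consider the tuples $(y_1,\dots,y_n)$ such that
$$y_i\in Y_i\cap Y_is_i^{-1}\quad\text{and}\quad v_i:=y_{i-1}s_{i-1}y_i^{-1}\in V\qquad(1\le i\le n).$$
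Integrating over $Y_n,Y_{n-1},\dots,Y_1$ in turn shows that their expected number is $\prod_i\eta(s_i)\mu(V)\ge(\epsilon\mu(V))^n$.

For a given $z$, the tuple $(v_i)$ determines $(y_i)$, and $v_i\in Y_{i-1}Y_i^{-1}\cap V$. Moreover
$$z=v_1\cdots v_n\cdot y_ns_nx^{-1}\in v_1\cdots v_nY_nX^{-1}\cap V.$$
So by \eqref{eq:hullbounds} a given tuple $(v_i)$ arises from at most $k$ points $z$. Therefore
$$(\epsilon\mu(V))^n\,\iota(S^nX^{-1})\,\mu(V)\le k\,\mathbb{E}\prod_{i=1}^n|Y_{i-1}Y_i^{-1}\cap V|\le k(\beta\mu(V))^n.$$
The last inequality follows from \eqref{eq:hullbounds}, by integrating over $Y_0,Y_1,\dots$ in turn. It remains to note that $\beta/\epsilon=2K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Let $F\subset X$ be maximal such that $f^{-1}f'\notin S$ for distinct $f,f'\in F$. Then $X\subset FS$. The sets $Yf^{-1}\subset YX^{-1}$ have intensity $\alpha$, and $Yf^{-1}\cap Yf'^{-1}$ has intensity $\eta(f^{-1}f')\le\epsilon$. Lemma \ref{lem:overlap}, applied to expected numbers of points in $V$, gives $|F|<2K$.

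Each $S^n$ is locally finite. Otherwise $S^n\cap L$ is infinite for some compact $L$. Then $YS^n\cap VL$ is infinite whenever $Y$ meets $V$, contrary to Lemma \ref{lem:chain}. So $\Lambda=S^2\cap X^{-1}X$ is closed, symmetric and uniformly discrete, and $X\subset F\Lambda$.

For every $Y\in\Omega_X$ we have:
\begin{equation}\label{eq:sparse2}
\text{if $R\subset Y$ and $y^{-1}y'\notin\Lambda$ for all distinct $y,y'\in R$, then $|R|\le|F|$.}
\end{equation}
This holds for translates of $X$ because $X\subset FS$. It passes to limits because $\Lambda$ is closed.

Let $E\subset S^4$ be maximal such that $\lambda\lambda'^{-1}\notin\Lambda$ for distinct $\lambda,\lambda'\in E$. Then $S^4\subset\Lambda E$, so $\Lambda^2\subset E^{-1}\Lambda$. By \eqref{eq:sparse2}, no point lies in more than $|F|$ of the sets $Y\lambda$, $\lambda\in E$. Thus $|E|\alpha\le|F|\,\iota(S^4)$, and $|E|\le32K^{10}$.

Finally, take $\cE$ as in Lemma \ref{lem:domain}. Then \eqref{eq:sparse2} gives $|Y\cap\cE^{-1}|\le|F|$, and so $\alpha\mu(\cE)\le|F|$.
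\end{proof}

\section{Counter-examples}\label{sec:examples}

\subsection{Lattices and commensurability}

We use the partition regularity of piecewise syndetic sets \cite[\S4.4]{HS}. It says that if a group $\Gamma$ is finitely coloured, there are a colour class $Z$ and a finite $\Phi\subset\Gamma$ such that $Z\Phi$ contains a left translate of every finite subset of $\Gamma$.

\begin{lemma}\label{lem:comm}
Let $\Gamma\subset G$ be a lattice and $\Lambda$ a uniformly discrete approximate subgroup. Suppose that $\Gamma\subset F_1\Lambda F_2$ with $F_1,F_2$ finite. Then for some $f\in F_2$ the set $\Lambda'=f^{-1}\Lambda f$ has the following properties:
\begin{enumerate}
\item $\Gamma\subset\Lambda'^2\Phi$ for a finite $\Phi\subset\Gamma$;
\item every power of $\Lambda'$ lies in finitely many cosets $\Gamma g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour $\Gamma$ by $F_1\times F_2$, and take $Z\subset f_1\Lambda f$ and $\Phi$ as above. Exhaust $\Gamma$ by increasing finite sets $B_n\ni e$, and choose $\gamma_n$ with $\gamma_nB_n\subset Z\Phi$. Along a subsequence, $\gamma_n=z_n\varphi$ with $z_n\in Z$ and a fixed $\varphi\in\Phi$. Then $\varphi B_n\subset Z^{-1}Z\Phi$. Hence $\Gamma=Z^{-1}Z\Phi$, and $Z^{-1}Z\subset\Lambda'^2\cap\Gamma$. This proves (1).

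It also shows that $(\Lambda'^2\cap\Gamma)\cE=G$ for some $\cE$ of finite measure. For $j\ge1$ we have
$$\int_V|\Lambda'^{j+2}\cap\cE v|\,dv=\int_{\cE}|\Lambda'^{j+2}\cap sV|\,ds<\infty.$$
So $E=\Lambda'^{j+2}\cap\cE v$ is finite for some $v$. Since $G=(\Lambda'^2\cap\Gamma)\cE v$, we get $\Lambda'^j\subset\Gamma E$.
\end{proof}

\subsection{Left translates in a higher-rank simple group}

\begin{proof}[Proof of Theorem \ref{thm:examples} (1)]
Let
$$Q=\xi_1\xi_2+\xi_3^2-2\xi_4^2+\xi_5^2+\dots+\xi_{23}^2,$$
a form of signature $(21,2)$. Then $G=\SO(Q,\mathbb{R})$ is the group of real points of a simple algebraic group of real rank $2$. The subgroup $\Gamma=\SO(Q,\mathbb{Z})$ is a lattice, by the theorem of Borel and Harish-Chandra (see \cite{Mo}).

Put $\tau=3+2\sqrt2$ and consider three elements of $G$:
\begin{itemize}
\item $c=\mathrm{diag}(\tau,\tau^{-1},1,\dots,1)$;
\item $x_0$ exchanges the pair $(\xi_1,\xi_2)$ with $(\xi_3+\sqrt2\xi_4,\ \xi_3-\sqrt2\xi_4)$ and fixes the other coordinates;
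\item $J$ is a quarter-turn in each of the nine planes $(\xi_5,\xi_6),\dots,(\xi_{21},\xi_{22})$ and fixes the other coordinates.
\end{itemize}
Let $x=x_0J$ and $C=\langle c\rangle$. The element $xcx^{-1}$ acts by $(\xi_3,\xi_4)\mapsto(3\xi_3+4\xi_4,\ 2\xi_3+3\xi_4)$ and fixes the other coordinates. So $xCx^{-1}\subset\Gamma$.

The matrices $J^{\pm1}-I$ and $J^{\pm2}-I$ have rank $18$, and rank is lower semi-continuous. We can therefore choose a relatively compact open neighbourhood $W$ of $I$ with the following property. If $w\in W$, $w_i\in W\cup\{J\}$, and the total exponent of $J$ in $w_1^{-1}w_2w_3^{-1}w_4$ is non-zero, then $w_1^{-1}w_2w_3^{-1}w_4-w$ has rank at least $18$.

Let $\mathcal{L}=\{g\in G:\operatorname{rank}(g-I)\le4\}$. In the Cartan decomposition $G=\exp(\mathfrak p)\mathcal{K}$, with $\mathcal{K}$ compact, the elements of $\mathfrak p$ have rank at most $4$. So $G=\mathcal{L}\mathcal{K}$. The group $\SO(Q,\mathbb{Q})$ is dense in $G$, as one sees by writing elements as products of reflections. Hence $\mathcal{K}\subset WF_0$ for a finite $F_0\subset\SO(Q,\mathbb{Q})$. Put
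$$A=\Gamma F_0^{-1}\cap\mathcal{L}W,\qquad X=A\cup xC.$$
Then $\Gamma\subset AF_0$, so $X$ has finite co-volume.

\smallskip\noindent\emph{The set $X^{-1}X$ is uniformly discrete.}
Suppose that $g=y_1^{-1}y_2y_3^{-1}y_4\in W$ with $y_i\in X$. Each $y_i$ differs by a matrix of rank at most $4$ from some $w_i$, where $w_i\in W$ if $y_i\in A$ and $w_i=J$ otherwise. So $g-w_1^{-1}w_2w_3^{-1}w_4$ has rank at most $16$, and the total exponent of $J$ is zero. This leaves
$$g\in A^{-1}AA^{-1}A\ \cup\ CA^{-1}A\ \cup\ A^{-1}AC\ \cup\ C\ \cup\ A^{-1}\Gamma A\ \cup\ x^{-1}\Gamma AA^{-1}\Gamma x.$$

Let $R$ be the set of $\gamma\in G$ with $N\gamma$ and $N\gamma^{-1}$ integral. For a suitable integer $N$, the set above lies in $RC\cup(RC)^{-1}\cup x^{-1}Rx$. The set $R$ is locally finite. So is $RC$, because the first two columns of $\gamma c^i$ have norms at least $\tau^i/N$ and $\tau^{-i}/N$. Hence $(X^{-1}X)^2\cap W$ is finite, as required.

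\smallskip\noindent\emph{There is no covering by left translates.}
Suppose that $X\subset F\Lambda$. Two points of $xC$ lie in the same translate of $\Lambda$, so $c^i\in\Lambda^2$ for some $i\ne0$. Since $\Gamma\subset F\Lambda F_0$, Lemma \ref{lem:comm} applies, with $f\in F_0$ rational. Let $c'=f^{-1}c^if\in\Lambda'^2$. Then $c'\Gamma\subset\Lambda'^4\Phi$ lies in finitely many cosets $\Gamma g$. So $\Gamma\cap c'^{-1}\Gamma c'$ has finite index in $\Gamma$.

By the Borel density theorem (see \cite{Mo}) and Burnside's theorem, this subgroup spans $M_{23}(\mathbb{Q})$ over $\mathbb{Q}$. Therefore conjugation by $c'$, and hence by $c^i$, maps $M_{23}(\mathbb{Q})$ into itself. But $c^iE_{12}c^{-i}=\tau^{2i}E_{12}$ for the matrix unit $E_{12}$, and $\tau^{2i}$ is irrational. This is a contradiction.
\end{proof}

\subsection{Co-volume on the other side}

\begin{proof}[Proof of Theorem \ref{thm:examples} (2)]
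Let $\Gamma$ be free on $a,b$. Let it act on the compact group $B=(\mathbb{Z}/2)^\Gamma$ by $(\gamma\omega\gamma^{-1})(w)=\omega(\gamma^{-1}w)$. Put $G=(B\rtimes\Gamma)\times\langle\zeta\rangle$ with $\zeta$ of order $3$, and $V=\{\omega\in B:\omega(e)=0\}$.

Let $Z\subset\Gamma$ consist of the reduced words beginning with the letter $a$. For $i\ge1$, let $\omega_i\in B$ be the indicator function of $\{b^n:n\ne0\}\cup\{a^i\}$, and put $x_i=b^{2^i}\omega_i\zeta$. Let $X=Z\cup\{x_i:i\ge1\}$. Since $\Gamma=\{a^{-1},b^{-1}a^{-1}\}Z$, we have $\cF X=G$ with $\cF$ compact.

The elements of $X^{-1}X$ with last coordinate $\zeta$ are the $w^{-1}x_j$, with $w\in Z$. Their images $w^{-1}b^{2^j}$ in $\Gamma$ are distinct. The same holds for their inverses. The remaining elements either lie in $\Gamma$ or have the form
$$x_i^{-1}x_j=b^n\,(b^{-n}\omega_ib^n)\,\omega_j,\qquad n=2^j-2^i\ne0.$$
Here $n$ determines $(i,j)$. The $B$-component takes the value $1$ at $e$, so $x_i^{-1}x_j\notin\Gamma V$. Thus $\|X^{-1}X\|=1$.

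Suppose that $X\subset\Lambda F$. Then $Z\subset\Lambda^2F'$ for a finite $F'\subset Z$. Lemma \ref{lem:comm}, applied to $\Lambda^2$ with $F_2=F'\subset\Gamma$, shows that $\Lambda$ lies in finitely many cosets $\Gamma g$. Then so does $X$. This is false, because the cosets $\Gamma x_i=\Gamma\omega_i\zeta$ are distinct.
\end{proof}

\subsection{The co-volume alone gives no bound}

\begin{proof}[Proof of Theorem \ref{thm:examples} (3)]
Let $\Gamma$ be free on $a,b,c$. Let $\mathsf T$ be its Cayley tree, with the empty word $o$ as base vertex. Put $G=\Aut(\mathsf T)\times\langle\zeta\rangle$ with $\zeta$ of order $3$, and let $V$ be the stabiliser of $o$ in $\Aut(\mathsf T)$.

Write $\sigma(w)$ for the exponent sum of $a$ in $w$. For $i\in\mathbb{Z}/M$, let $\psi_i\in V$ be the involution that exchanges $b^{\pm1}$ with $c^{\pm1}$ at each position whose preceding prefix has $\sigma\equiv i$. Then
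$$\psi_i\gamma=\psi_i(\gamma)\,\psi_{i-\sigma(\gamma)}\qquad(\gamma\in\Gamma).$$
For $s=(ba)^M$, the $M$ words $\psi_i(s)$ are distinct and of equal length. Write $\psi=\psi_0$.

Let $H$ be the set of non-empty reduced words that do not end with the letter $a$. Let $H_2\subset H$ consist of those beginning with $a^{-1}$, and let $H_1=H\setminus H_2$. Put
$$X=H_1s^{-1}\ \cup\ \zeta\psi H_2s^{-1}.$$
Every word lies in $H\cup Hb^{-1}$, and $\psi$ preserves the set of words beginning with $a^{-1}$. So $X\{s,sb^{-1}\}\cdot o$ is the whole vertex set. Thus $X\cF=G$ for $\cF=\{s,sb^{-1}\}V\langle\zeta\rangle$, and $\mu(\cF)\le6\mu(V)$.

An element of $X^{-1}X$ outside $\Gamma$ has the form
$$d=\zeta^{\pm1}sw^{-1}\psi w's^{-1}=\zeta^{\pm1}\gamma\psi_i,$$
where $\gamma\in\Gamma$ and exactly one of $w,w'\in H$ begins with $a^{-1}$. There is no cancellation in $d^{-1}\cdot o=sw'^{-1}\psi(ws^{-1})$, so this word begins with $s$. It equals $\psi_i(\gamma^{-1})$, so $\gamma^{-1}$ begins with $\psi_i(s)$. Hence $\gamma$ determines $i$, and $\|X^{-1}X\|=1$.

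Now let $\Lambda$, $F$ and $l$ be as in the statement. The set $XX^{-1}$ lies in four sets of the form $g\Gamma h$. Each such set has $\|g\Gamma h\|=1$, since $\Gamma$ acts freely on vertices. As $\Lambda^3$ is covered by $l^2$ left translates of $\Lambda$, we get $\|\Lambda^3Fs\|\le4l^3$.

Among the points $a^ibs^{-1}\in X$, $1\le i\le M$, at least $M/l$ lie in a single set $\Lambda f$. Let $I$ be the set of their indices and fix $j\in I$. Then $a^{i-j}\in\Lambda^2$ for $i\in I$. Also $\zeta\psi a^{-n}\in Xs$ for all $n\ge1$. So the elements
$$a^{i-j}\cdot\zeta\psi a^{-(M+i-j)}=\zeta a^{-M}\psi_{i-j}\qquad(i\in I)$$
are distinct points of $\Lambda^3Fs\cap\zeta a^{-M}V$. Therefore $M/l\le4l^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} M. Bj\"orklund, \emph{Product set phenomena for measured groups}, arXiv:1606.00616.

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Product set phenomena for countable groups}, arXiv:1309.4262.

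\bibitem{BH} M. Bj\"orklund and T. Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167} (2018), 2903--2964.

\bibitem{BHK} M. Bj\"orklund, T. Hartnick and Y. Karasik, \emph{Intersection spaces and multiple transverse recurrence}, arXiv:2108.09064.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, de Gruyter, 1998.

\bibitem{Hr} E. Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem{Ko} J. Konieczny, \emph{Characterisation of Meyer sets via the Freiman--Ruzsa theorem}, arXiv:2103.02289.

\bibitem{La} J. C. Lagarias, \emph{Meyer's concept of quasicrystal and quasiregular sets}, Comm. Math. Phys. \textbf{179} (1996), 365--376.

\bibitem{Ma1} S. Machado, \emph{Small doubling for discrete subsets of non-commutative groups and a theorem of Lagarias}, arXiv:2304.12509.

\bibitem{Ma2} S. Machado, \emph{The structure of approximate lattices in linear groups}, arXiv:2306.09899.

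\bibitem{Ma3} S. Machado, \emph{The definitions of approximate lattices}, arXiv:2310.10256.

\bibitem{Me} Y. Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem{Mo} D. Witte Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\end{thebibliography}

\end{document}
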